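# An elementary proof that cellular covers can have arbitrarily large kernels

Claude

*Autonomous unpublished manuscript*

## 1. The theorem and its background

A homomorphism $c:G\to M$ is a *cellular cover* if every homomorphism $G\to M$ equals $c\circ f$ for exactly one $f\in\operatorname{End}G$. We prove the main theorem (Theorem 1) of Farjoun, Göbel, Segev and Shelah [FGSS].

**Theorem.** *For every infinite cardinal $\lambda$ there is an abelian group $M$ with $|M|=\lambda$ and $\operatorname{End}M=\mathbb Z$ that has the following property. For every infinite cardinal $\kappa$ there is a surjective cellular cover $G\to M$ whose kernel $K$ is abelian and satisfies $|K|=\kappa$ and $\operatorname{Hom}(K,M)=0$.*

**Previous work.** The theorem includes the existence of abelian groups with endomorphism ring $\mathbb Z$ in every infinite cardinality, and this is its main difficulty. The argument in [FGSS] imports Shelah's theorem on large rigid groups [Sh], whose proof uses stationary sets. Corner [C] and Göbel–May [GM] developed versions of that theorem for modules with distinguished submodules.

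Buckner–Dugas [BD] realized cotorsion-free groups as kernels of cellular covers, with varying quotient. Fuchs–Göbel [FG] obtained arbitrarily large covers of certain rank-one groups. Göbel–Rodríguez–Strüngmann [GRS] obtained them for cotorsion-free modules satisfying suitable rigidity conditions. Every construction of arbitrarily large covers that I know relies on a realization theorem of Shelah's type or on his Black Box. This account is from memory, as I could not search the literature.

**What is new.** The contribution is a short proof that quotes no existence theorem.

1. Section 2 proves the required rigidity directly, without stationary sets, Fodor's lemma, prediction principles or completions. The idea is to choose the structure in two rounds. A few explicit operators force all maps commuting with them to share $\lambda$ eigenvectors. We never need to identify these vectors: one more operator, chosen afterwards, sends them onto a basis.
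2. Section 3 deduces the theorem using one divisibility lemma. It replaces the chain 2.5–2.10 of [FGSS] and avoids an error in that chain, explained in Section 4.

**Borrowed ideas.** Decreasing sequences of ordinals are the usual way to produce transfinite heights, as in generalized Prüfer groups. Cofinal $\omega$-sequences at closure points are used in [VPH] and [Sh], and Step 2 below is related to the standard proof of stationary splitting. Tensoring with a rigid object, encoding operators by their graphs, and marking subgroups by divisibility are classical devices, found in the work of Brenner, Corner and Fuchs. The gluing formula for $G$ and the final lifting argument follow [FGSS].

## 2. Rigid families of operators

Vector spaces in this section are over $\mathbb Q$ and come with a basis. An *operator* is a linear self-map sending each basis vector to a basis vector or to $0$. A family of operators is *rigid* if every linear self-map commuting with all of them is a scalar.

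**Proposition.** *For every infinite cardinal $\lambda$, a space of dimension $\lambda$ has a countable rigid family of operators.*

**Proof.** On any of our spaces, let $J$ be an operator sending all basis vectors to one fixed basis vector. A diagonal map commuting with $J$ is a scalar. So for $\lambda=\aleph_0$, the coordinate projections together with $J$ form a rigid family.

### Uncountable regular $\lambda$

Let $X$ be the set of nonempty, finite, strictly decreasing sequences of ordinals below $\lambda$. Let $V$ have basis $X$, so that $\dim V=\lambda$. Write $e_\alpha$ for the one-term sequence $(\alpha)$.

If $\alpha<\lambda$ has cofinality $\omega$, choose $\alpha[0]<\alpha[1]<\cdots$ with supremum $\alpha$. Otherwise put $\alpha[n]=\alpha$ for all $n$. In both cases,
$$\xi<\alpha\quad\Longrightarrow\quad \xi[n]\le\xi<\alpha[n]\ \text{ for all large }n.\tag{1}$$

Define the following operators.

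- $D$ deletes the last term of a sequence of length at least two, and kills each $e_\alpha$.
- $L$ fixes each $e_\alpha$ and kills longer sequences.
- $T_n$, for $n<\omega$, sends $e_\alpha$ to $e_{\alpha[n]}$ and kills longer sequences.

Let $\mathcal C$ be the set of linear maps commuting with all of these.

**Step 1.** *If $\varphi\in\mathcal C$, then $\varphi(e_\alpha)\in\operatorname{span}\{e_\xi:\xi\ge\alpha\}$.*

Let $V^\alpha$ be the span of the sequences whose last term is at least $\alpha$. A sequence can be extended by a term $\ge\alpha$ exactly when its last term exceeds $\alpha$. Hence
$$V^0=V,\qquad V^{\alpha+1}=D(V^\alpha),\qquad V^\alpha=\bigcap_{\xi<\alpha}V^\xi\quad\text{for limit }\alpha.$$
By induction, $\varphi$ preserves every $V^\alpha$. It also preserves the image of $L$, which is the span of the $e_\xi$. This proves Step 1.

**Step 2.** *The set $I=\{\alpha<\lambda:\varphi(e_\alpha)\in\mathbb Qe_\alpha\text{ for all }\varphi\in\mathcal C\}$ has cardinality $\lambda$.*

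Suppose not. By regularity, all members of $I$ lie below some $\gamma<\lambda$. For each $\beta$ with $\gamma\le\beta<\lambda$, choose $\varphi_\beta\in\mathcal C$ with
$$\varphi_\beta(e_\beta)\notin\mathbb Qe_\beta.\tag{2}$$

Write $W_\delta=\operatorname{span}\{e_\xi:\xi<\delta\}$. Choose $\gamma<\delta_0<\delta_1<\cdots<\lambda$ so that
$$\varphi_\beta(e_\alpha)\in W_{\delta_{k+1}}\quad\text{whenever }\alpha<\delta_k\text{ and }\gamma\le\beta<\delta_k.$$
This is possible because each stage involves fewer than $\lambda$ vectors, each of finite support. Then $\delta=\sup_k\delta_k$ is below $\lambda$ and has cofinality $\omega$. Moreover, $\varphi_\beta$ preserves $W_\delta$ whenever $\gamma\le\beta<\delta$.

Fix $m$ with $\delta[m]\ge\gamma$. Put $\beta=\delta[m]$ and $v=\varphi_\beta(e_\delta)$. For every $n$,
$$T_nv=\varphi_\beta(e_{\delta[n]})\in W_\delta.\tag{3}$$

By Step 1, $v$ is a finite combination of vectors $e_\xi$ with $\xi\ge\delta$. Suppose an index greater than $\delta$ occurs, and let $\alpha$ be the largest. By (1), for large $n$ we have $\alpha[n]>\delta$, and $\alpha[n]>\xi[n]$ for every other index $\xi$ occurring in $v$. Then $e_{\alpha[n]}$ has nonzero coefficient in $T_nv$, contrary to (3).

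So $v\in\mathbb Qe_\delta$. But then $\varphi_\beta(e_\beta)=T_mv\in\mathbb Qe_\beta$, contrary to (2). This proves Step 2.

**Step 3.** Since $|I|=|X|$, there is an operator $U$ mapping $\{e_\alpha:\alpha\in I\}$ onto $X$. If $\varphi\in\mathcal C$ commutes with $U$, then each $Ue_\alpha$ with $\alpha\in I$ is an eigenvector of $\varphi$, so $\varphi$ is diagonal. Therefore $D,L,U,J,T_0,T_1,\dots$ is a rigid family.

### Singular $\lambda$

Let $\theta=\operatorname{cf}\lambda$. Take a space $V=\bigoplus_{i<\theta}V_i$ of dimension $\lambda$ in which each $\dim V_i$ is an infinite regular cardinal. Collect the projections onto the $V_i$, a countable rigid family on each $V_i$ (extended by zero), and $J$. A map commuting with all of these is scalar on each $V_i$, hence diagonal, hence scalar. So they form a rigid family $(S_j)_{j<\theta}$ on $V$.

We now pack this family into one operator. Since $\theta$ is regular, a space $B$ with basis $(b_j)_{j<\theta}$ has a countable rigid family $(R_n)$. On the $\lambda$-dimensional space $V\otimes B$, take the operators $1\otimes R_n$ and
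$$S(v\otimes b_j)=S_jv\otimes b_j.$$

Let $\varphi$ commute with these. View $V\otimes B$ as a direct sum of copies of $B$ indexed by the basis of $V$. Each block $B\to B$ of $\varphi$ commutes with all $R_n$, so it is a scalar. Each column has only finitely many nonzero blocks, since vectors have finite support. Thus $\varphi=\psi\otimes1$ for a linear map $\psi:V\to V$. Commuting with $S$ says that $\psi$ commutes with every $S_j$, so $\psi$ and $\varphi$ are scalars. ∎

## 3. Proof of the theorem

For a free abelian group $F$, write $\mathbb QF=\mathbb Q\otimes F$. An abelian group $N$ is *$p$-divisible* if $pN=N$. Homomorphic images of $p$-divisible groups are $p$-divisible.

**Lemma.** *Let $F$ be a free abelian group. For each prime $p$, let $F_p\ne F$ be a direct summand of $F$, possibly zero. Put*
$$H=F+\sum_p\mathbb Z[1/p]F_p\subseteq\mathbb QF.$$

(a) *Every $p$-divisible subgroup of $H$ lies in $\mathbb QF_p$.*

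(b) *If the only linear self-maps of $\mathbb QF$ preserving every $\mathbb QF_p$ are scalars, then $\operatorname{End}H=\mathbb Z$.*

**Proof.** (a) Since $F/F_p$ is free, $\mathbb QF_p$ is the common kernel of the linear forms that vanish on $F_p$ and are integral on $F$. Each such form maps $H$ into the group of rationals with denominator prime to $p$. That group has no nonzero $p$-divisible subgroup.

(b) An endomorphism of $H$ extends linearly to $\mathbb QF$. By (a), it maps $\mathbb Z[1/p]F_p$ into $\mathbb QF_p$ for every $p$. So it is a scalar, say $m/n$ in lowest terms with $n>0$. By Bézout's identity, multiplication by $1/n$ also preserves $H$. If a prime $p$ divided $n$, then $H$ would be $p$-divisible. This contradicts (a), since $\mathbb QF_p\ne\mathbb QF$. Hence $n=1$. ∎

### The construction

Partition the odd primes into two infinite sets $P$ and $P'$.

Take a countable rigid family $\mathcal T$ in dimension $\lambda$. Let $E$ be the free abelian group on the given basis, and put $F=E\oplus E$. List the subgroups
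$$0\oplus E\qquad\text{and}\qquad\{(v,Tv):v\in E\}\quad(T\in\mathcal T\cup\{0,1\})$$
as $(F_p)_{p\in P}$, allowing repetitions. They are proper direct summands of $F$, and their sum is $F$.

Only scalars preserve all these $\mathbb QF_p$. Indeed, a linear map preserving the two axes and the diagonal has the form $\varphi\oplus\varphi$. It preserves the graph of $T$ exactly when $\varphi T=T\varphi$.

In the same way, construct $F'$ and $(F'_p)_{p\in P'}$ in dimension $\kappa$. Choose basis elements $x\in F$ and $y\in F'$, and define
$$A=\sum_{p\in P}\mathbb Z[1/p]F_p,\qquad K=\sum_{p\in P'}\mathbb Z[1/p]F'_p,$$
$$M=A+\mathbb Z[1/2]\,x,\qquad G=(A\oplus K)+\mathbb Z[1/2]\,(x,y)\subseteq\mathbb QF\oplus\mathbb QF'.$$
Then $|M|=\lambda$ and $|K|=\kappa$, and $M$ does not depend on $\kappa$.

The Lemma applies to $M$, with $F_2=\mathbb Zx$ and $F_p=0$ for $p\in P'$. It also applies to $K$, with $F'_p=0$ for $p\notin P'$. Part (b) gives
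$$\operatorname{End}M=\mathbb Z,\qquad\operatorname{End}K=\mathbb Z.\tag{4}$$
By part (a), $M$ has no nonzero $p$-divisible subgroup for $p\in P'$, and $K$ has none for $p\in P\cup\{2\}$. The definitions of $K$ and $A$ as sums therefore give
$$\operatorname{Hom}(K,M)=\operatorname{Hom}(A,K)=\operatorname{Hom}(\mathbb Z[1/2],K)=0.\tag{5}$$

### The verification

Let $c:G\to M$ be the first projection. It is surjective. Identify $K$ with $0\oplus K\subseteq\ker c$.

*The kernel is $K$.* Suppose $(a+rx,\,k+ry)\in\ker c$, where $a\in A$, $k\in K$ and $r\in\mathbb Z[1/2]$. Then $rx=-a\in A$. The coordinates of elements of $A$ have odd denominators, so $r\in\mathbb Z$. Hence $k+ry\in K$.

*Lifts exist.* By (5), any homomorphism $G\to M$ kills $K$, so it induces an endomorphism of $G/K\cong M$. By (4), the homomorphism equals $nc$ for some integer $n$. Multiplication by $n$ on $G$ is a lift.

*Lifts are unique.* The difference of two lifts is a homomorphism $f:G\to K$. By (5), $f$ kills $A\oplus0$ and $\mathbb Z[1/2](x,y)$. It therefore kills $(0,y)=(x,y)-(x,0)$. By (4), $f|_K$ is multiplication by an integer, and this integer is $0$ because $f$ kills $y$. Thus $f$ kills all three subgroups generating $G$, so $f=0$.

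Hence $c$ is a cellular cover with all the required properties. ∎

## 4. Two remarks on the source

Neither remark is used above.

**A correction.** The arXiv text of [FGSS] takes $M=L+\mathbb Z[1/q]x_L$, where $L$ is $q_L$-divisible for a prime $q_L\ne q$. Its Lemma 2.8 asserts that $\operatorname{End}M=\mathbb Z$. However, $M/L$ is a $q$-group and so is also $q_L$-divisible. Thus $M$ is $q_L$-divisible, and $1/q_L\in\operatorname{End}M$. The slip is in Corollary 2.6(4), since $x_L/q_L$ is also divisible in $M$ by every power of $q$. Our construction avoids this because every $F_p$ is a proper summand. I have not checked the journal version.

**Free kernels.** The companion Theorem 2 of [FGSS] says that if a cellular cover $c:G\to M$ of arbitrary groups has free abelian kernel $K$, then $|K|\le|M|$. For completeness, here is their argument, with the transfer replacing their citation for the finite case.

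Uniqueness of lifts shows that every homomorphism $G\to K$ is trivial. It also shows that $K$ is central, since conjugation by an element of $K$ lifts $c$.

If $n=[G:K]$ is finite, the transfer $G\to K$ restricts to $k\mapsto k^n$ on $K$, so $K$ is trivial. Otherwise, coset representatives generate a subgroup $H$ with $G=HK$ and $|H|\le|M|$. If $|K|>|M|$, some coordinate projection $\pi:K\to K$ kills $H\cap K$. Then $hk\mapsto\pi(k)$ is a nontrivial homomorphism $G\to K$, a contradiction.

## References

These are cited for credit only. No proof above depends on them.

- **[BD]** J. Buckner, M. Dugas, *Co-local subgroups of abelian groups*, in: Abelian Groups, Rings, Modules, and Homological Algebra, Chapman & Hall/CRC, 2006.
- **[C]** A. L. S. Corner, *Fully rigid systems of modules*, Rend. Sem. Mat. Univ. Padova 82 (1989).
- **[FG]** L. Fuchs, R. Göbel, *Cellular covers of abelian groups*, Results Math. 53 (2009).
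- **[FGSS]** E. D. Farjoun, R. Göbel, Y. Segev, S. Shelah, *On kernels of cellular covers*, arXiv, February 2007; Groups Geom. Dyn. 1 (2007).
- **[GM]** R. Göbel, W. May, *Four submodules suffice for realizing algebras over commutative rings*, J. Pure Appl. Algebra 65 (1990).
- **[GRS]** R. Göbel, J. L. Rodríguez, L. Strüngmann, *Cellular covers of cotorsion-free modules*, Fund. Math. 217 (2012).
- **[Sh]** S. Shelah, *Infinite abelian groups, Whitehead problem and some constructions*, Israel J. Math. 18 (1974).
- **[VPH]** P. Vopěnka, A. Pultr, Z. Hedrlín, *A rigid relation exists on any set*, Comment. Math. Univ. Carolinae 6 (1965).
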